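\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\poi}{\mathcal P}
\newcommand{\df}{\textbf}

\begin{document}

\title{A Peierls Argument for Stable Poisson Graphs in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give every point of a Poisson process on $\R$ two stubs, and pair the stubs
by Gale--Shapley stable marriage so as to form a simple graph. Deijfen,
Holroyd and Peres showed by multi-scale renormalization that this graph has
an infinite component, provided that a certain event on a bounded interval
has probability greater than $0.968$. We replace the renormalization by a
first-moment bound, obtained from a single quadratic inequality, and lower
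the constant to $0.95$. We also give a short proof of their companion result
that all components are finite when the stubs are directed at random. As in
their work, the hypothesis on the bounded interval is supported by simulation
and is not proved.
\end{abstract}

\section{Introduction}

Consider a unit-rate Poisson process $\poi$ on $\R$, and give each of its
points $x$ a number $D_x$ of stubs, the $D_x$ being i.i.d.\ with law $\mu$ on
$\{1,2,\ldots\}$. We are concerned with two ways of pairing the stubs into
the edges of a simple graph, both modelled on stable marriage \cite{GS}, and
with whether the graph has an infinite component. Deijfen, H\"aggstr\"om and
Holroyd \cite{DHH} introduced the first scheme. Deijfen, Holroyd and Peres
\cite{DHP} studied both on the line, chiefly for $\mu(\{2\})=1$, and obtained
one percolation theorem for each. Later work has treated a two-colour version
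\cite{DL} and heavy-tailed degrees \cite{BFH}. Our purpose is to give simpler
proofs of the two theorems of \cite{DHP}.

Throughout, a \df{point} is a point of $\poi$. We write $M_x$ for the length
of the longest edge at $x$ and $X_x$ for the mean length of the edges at $x$.
The Palm law, under which there is a point at the origin, is denoted by
$\PP^*$, with expectation $\E^*$, and we set $X=X_0$.

\subsubsection*{Stable multi-matching}

A simple graph on the points, with degrees $D_x$, is a \df{stable
multi-matching} if any two points $x,y$ with $|x-y|<M_x\wedge M_y$ are
adjacent. Almost surely there is exactly one such graph
\cite[Proposition~2.2]{DHH}. It is therefore a translation-equivariant
function of the points and their degrees.

When $\mu(\{2\})=1$, the \df{core multi-matching} of a bounded interval $I$
is built from the points of $I$ in rounds, following \cite{DHP}. In each
round, every point $x\in I$ with a free stub finds the nearest other point of
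$I$ that has a free stub and is not yet joined to $x$. It chooses that point
if it is nearer to $x$ than $\R\setminus I$ is. Points that choose each other
are joined, at the cost of one stub each. The construction stops when a round
adds no edge. We call $I$ \df{good} if some component of the result meets
both the first and the last quarter of $I$. This event depends only on the
points in $I$.

\subsubsection*{Random direction stable multi-matching}

Now direct each stub to the left or right by an independent fair coin, so
that $x$ has $L_x$ left-stubs and $R_x$ right-stubs. A simple graph in which
each $x$ has $L_x$ neighbours on its left and $R_x$ on its right is a
\df{random direction stable multi-matching} if two points $x<z$ are adjacent
whenever $x$ has a neighbour to the right of $z$ and $z$ has a neighbour to
the left of $x$. Again there is almost surely exactly one; it is produced by
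the pairing algorithm of Deijfen and Meester \cite{DM}, see
\cite[Proposition~2.1]{DHP}.

\subsection{Results}

The first statement is \cite[Theorem~1.2]{DHP}.

\begin{theorem}\label{th:random}
The random direction stable multi-matching has the following properties.
\begin{itemize}
\item[\rm(i)] If $\mu(\{2\})=1$, then almost surely every component is finite.
\item[\rm(ii)] If $\mu$ has bounded support, then $\E^*[X^{1/2}]=\infty$.
\end{itemize}
\end{theorem}

In \cite{DHP}, part (i) is deduced from a description of all possible
components, together with mass transport. We need neither. Instead we exhibit
around each point a bounded interval that no edge leaves. The original proof
of part (ii) is already short, and we include it only for completeness.

The main result is the following criterion. It contains
\cite[Theorem~4.2]{DHP}, where the probability is required to exceed $0.968$.

\begin{theorem}\label{th:main}
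Let $\mu(\{2\})=1$. If $\PP([0,L]\text{ is good})\geq 0.95$ for some $L>0$,
then the stable multi-matching almost surely has an infinite component.
\end{theorem}

The proof in \cite{DHP} constructs the infinite component scale by scale. It
uses a gluing lemma for monotone paths, a rule that eight good intervals out
of nine make a good interval, iteration of the polynomial $p^9+9p^8(1-p)$,
and the Borel--Cantelli lemma applied to a nested sequence of paths.

Our proof dispenses with these steps and uses intervals of length $L$ only.
Next to any finite component there is a longer interval, which we call a
hole, whose points are matched among themselves. Removing the widest
component from a hole leaves two holes, each longer than that component.
Consequently a long hole forces a binary tree of bad intervals. The expected
number $Z$ of such patterns over a given site obeys $Z\leq 0.05+5Z^2$, and
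this keeps it at most $0.1$.

\paragraph{Earlier ideas.}
Lemmas \ref{le:cycle}(ii) and \ref{le:core} state facts that appear in
\cite{DHP}, and we prove them afresh. The random walk in
Section~\ref{se:random} is also used in \cite{DM,DHP}. Splitting a hole
reverses one step of the interval coalescence process proposed by Holroyd and
studied by Balister, Bollob\'as, Lee and Narayanan \cite{BBLN}. Grouping
defects that are close relative to their size, and then counting the groups,
is the method of the one-dimensional Peierls arguments for long-range Ising
models \cite{FS,CFMP}. Apart from the existence and uniqueness of the two
graphs, no result from these papers is assumed.

\medskip
Section~\ref{se:prel} records three consequences of stability.
Theorem~\ref{th:random} is proved in Section~\ref{se:random} and
Theorem~\ref{th:main} in Section~\ref{se:main}. Section~\ref{se:open} says
what remains open.

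\section{Preliminaries}\label{se:prel}

We begin with the random direction scheme. Call a point $x<z$ \df{open} at
the point $z$ if $x$ has a neighbour in $[z,\infty)$.

\begin{lemma}\label{le:nearest}
In the random direction stable multi-matching, the left-neighbours of $z$ are
the $L_z$ nearest points that are open at $z$.
\end{lemma}

\begin{proof}
Every left-neighbour of $z$ is open at $z$. If $x$ is open at $z$ and not
adjacent to $z$, then it has a neighbour to the right of $z$. By stability,
$z$ then has no neighbour to the left of $x$.
\end{proof}

For the rest of this section, $G$ is the stable multi-matching with
$\mu(\{2\})=1$. Say that a point $x$ \df{reaches} $y\in\R$ if
$|x-y|\leq M_x$. Almost surely all distances between points are distinct, so
stability gives:
\begin{equation}\label{eq:stable}
\text{two points that reach each other are adjacent.}
\end{equation}
In particular, if $x$ reaches another point $y$ and $M_x\leq M_y$, then $x$
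and $y$ are adjacent. An edge $(u,v)$ \df{crosses} $z$ if $u<z<v$. The
\df{width} of a finite component is the distance between its extreme points.

\begin{lemma}\label{le:cycle}
{\rm(i)} If an edge $(u,v)$ of $G$ crosses a point $z$, then $M_z<v-u$.

{\rm(ii)} The extreme points of a finite component of $G$ are adjacent.
\end{lemma}

\begin{proof}
(i) Both $u$ and $v$ reach $z$. If $M_z\geq v-u$, then by \eqref{eq:stable}
they are the two neighbours of $z$, which gives $M_z<v-u$ after all.

(ii) The component is a cycle. Let $(a,b)$, with $a<b$, be its longest edge.
By (i), no edge of the cycle crosses $b$. The cycle with $b$ deleted is
connected and contains $a$, so it lies to the left of $b$. In the same way,
$a$ is the leftmost point.
\end{proof}

\begin{lemma}\label{le:core}
Every edge of the core multi-matching of $I$ is an edge of $G$, and is
shorter than $|I|/2$.
\end{lemma}

\begin{proof}
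The bound on length holds because each point of $I$ is within $|I|/2$ of
$\R\setminus I$. Suppose that the edges made in earlier rounds belong to $G$,
and that $x$ and $y$ now choose each other. As $x$ has a free stub, some edge
$(x,z)$ of $G$ has not yet been made. Either $z\notin I$, or $z$ too has a
free stub. In both cases the choice of $y$ gives $|x-y|\leq|x-z|\leq M_x$.
Likewise $y$ reaches $x$, and \eqref{eq:stable} applies.
\end{proof}

\section{Proofs for random directions}\label{se:random}

When $\mu(\{2\})=1$ we use the names from \cite{DHP}: a point $x$ is a
\df{right-beak}, a \df{bird} or a \df{left-beak} according as $R_x$ is $2$,
$1$ or $0$. The \df{excess} of an interval is its number of right-beaks minus
its number of left-beaks.

\begin{lemma}\label{le:closed}
Let $x$ be a right-beak such that the next point $x'$ is a bird, and let $y$
be the first point after $x$ for which $[x,y]$ has excess $0$. Then no edge
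leaves $[x,y]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:nearest}, the left-neighbour of $x'$ is $x$. Let
$z\in(x',y]$ be a point, and assume inductively that the points of $(x',z)$
have all their left-neighbours to the right of $x$. Let $h\geq1$ be the
excess of $[x,z)$. Then exactly $2h$ edges go from $[x,z)$ to $[z,\infty)$,
and exactly one of them starts at $x$. So $x$ and at least $h$ points of
$(x,z)$ are open at $z$.

If $z\neq y$, then $L_z\leq h$, since a left-beak with $h=1$ would be $y$. By
Lemma~\ref{le:nearest} the left-neighbours of $z$ lie in $(x,z)$, and the
induction continues. If $z=y$, the same lemma places both neighbours of $y$
in $[x,y)$. Thus every left-stub in $[x,y]$ is matched within $[x,y]$. The
interval has equally many right-stubs, so these are all matched within it too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}(i)]
Label the points in increasing order by $\Z$, starting from the origin, and
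let $z$ be the point with a given label. Read the points leftwards from $z$.
At successive beaks $x$, the excess of $[x,z)$ performs a simple symmetric
random walk. It therefore attains a new positive maximum at infinitely many
right-beaks $x$. The numbers of birds between successive beaks are i.i.d.,
independent of this walk, and non-zero with probability $1/2$. Hence, almost
surely, one of these $x$ has a bird as its next point on the right.

The point $y$ of Lemma~\ref{le:closed} exists almost surely, by recurrence.
Since the maximum at $x$ is new, $[x,t]$ has positive excess for all
$t\in[x,z)$, so $y\geq z$. The component of $z$ is thus confined to $[x,y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}(ii)]
This is the argument of \cite{DHP}, which adapts one from \cite{HPPS}. Let
$k$ bound the degrees, and let $N_t$ count the edges with exactly one end in
$[0,t]$. Then $N_t\geq|\sum_{x\in[0,t]}(R_x-L_x)|$, so the central limit
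theorem gives $\liminf_{t\to\infty}t^{-1/2}\E N_t>0$. Each edge counted has
an end $x\in[0,t]$ with $kX_x\geq x\wedge(t-x)$, and so
\[
\E N_t\leq k\int_0^t\PP^*\bigl(kX\geq s\wedge(t-s)\bigr)\,ds
\leq 2k\,\E^*[kX\wedge t].
\]
We have $t^{-1/2}(kX\wedge t)\leq(kX)^{1/2}$. If $\E^*[X^{1/2}]$ were finite,
dominated convergence would give $t^{-1/2}\E N_t\to0$, a contradiction.
\end{proof}

\section{Percolation for the stable multi-matching}\label{se:main}

Let $G$ be the stable multi-matching with $\mu(\{2\})=1$. Rescale the line so
that $L=1$; this changes the intensity of $\poi$, which will play no role.
Call $k\in\Z$ \df{good} if $[k-\frac12,k+\frac12]$ is good, and \df{bad}
otherwise. The integers are bad independently, each with the same probability
$\varepsilon\leq1/20$. Put $J_k=[k-\frac14,k+\frac14]$. By
Lemma~\ref{le:core}, if $k$ is good then $G$ contains a path whose edges are
shorter than $\frac12$ and together cover $J_k$.

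We define \df{clusters} recursively. A single bad integer is a cluster. If
two disjoint clusters, of sizes $i$ and $j$, have $d\leq i\wedge j$ integers
between them, then together with those integers they form a cluster of size
$i+j+d$. Taking $d=0$ shows that any run of bad integers is a cluster. Let
$c_n$ be the probability that $\{1,\ldots,n\}$ is a cluster.

\begin{lemma}\label{le:count}
We have $\sum_{n\geq1}nc_n\leq1/10$.
\end{lemma}

\begin{proof}
Whether a set is a cluster depends only on which of its own elements are bad,
so these events are independent for disjoint sets. A union bound shows that
$Z_n=\sum_{m\leq n}mc_m$ satisfies
\[
Z_n\leq\varepsilon+\sum_{i,j<n}c_ic_j\sum_{d=0}^{i\wedge j}(i+j+d)
\leq\varepsilon+5Z_{n-1}^2 .
\]
Indeed, the inner sum has at most $2(i\wedge j)$ terms, whose mean is at most
$\frac52(i\vee j)$, so it is at most $5ij$. Since $Z_0=0$ and
$\frac1{20}+5(\frac1{10})^2=\frac1{10}$, induction gives $Z_n\leq\frac1{10}$.
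\end{proof}

A \df{hole} is a bounded open interval $H$, longer than $\frac12$, none of
whose points reaches an endpoint of $H$. A component that meets a hole is
therefore contained in it. The \df{shadow} of $H$ is
\[
S(H)=\{k\in\Z:J_k\cap H\neq\emptyset\}.
\]
It is a non-empty set of consecutive integers, and $|H|\leq\#S(H)+\frac12$.
An interval that contains $d$ of the $J_k$ has length at least $d-\frac12$.
Hence
\begin{equation}\label{eq:round}
b-a<|H|\quad\text{implies}\quad\#\{k:J_k\subset[a,b]\}\leq\#S(H).
\end{equation}

\begin{lemma}\label{le:hole}
The shadow of a hole is a cluster.
\end{lemma}

\begin{proof}
We use induction on the number of points in the hole $H=(x,y)$.

Suppose first that no component in $H$ has width $\frac12$ or more. If some
$k\in S(H)$ were good, then the path covering $J_k$ would have a vertex in
$H$, since its edges are too short to jump over $H$. Its component would lie
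in $H$ and have width at least $\frac12$. So $S(H)$ is a run of bad integers.

Otherwise, let $a<b$ be the extreme points of the widest component in $H$,
and put $w=b-a\geq\frac12$. By Lemma~\ref{le:cycle}(ii), $M_a=M_b=w$. As $a$
does not reach $x$, the interval $H_1=(x,a)$ is longer than $w$. A point
$z\in H_1$ has $M_z\leq w$ and is not adjacent to $a$, so by
\eqref{eq:stable} it does not reach $a$. Thus $H_1$ is a hole, and so is
$H_2=(b,y)$. By induction, $S(H_1)$ and $S(H_2)$ are clusters. They are
disjoint because $w\geq\frac12$. The rest of $S(H)$ consists of the integers
between them, namely those $k$ with $J_k\subset[a,b]$. By \eqref{eq:round}
there are at most $\#S(H_1)\wedge\#S(H_2)$ of these, so $S(H)$ is a cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $0$ is good and that all components are finite. Let $a<b$ be the
extreme points of a component whose edges cover $J_0$, and put $w=b-a$. Then
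$M_a=M_b=w\geq\frac12$. Almost surely $G$ has no longest edge, since such an
edge would be unique and its position would have a translation-invariant law.
So some edge is longer than $w$, and it has an end outside $[a,b]$. Suppose
that this end is to the right of $b$, and let $y$ be the first point after
$b$ with $M_y>w$.

We claim that $H=(b,y)$ is a hole longer than $w$. Edges at points of $H$
have length at most $w$, so by Lemma~\ref{le:cycle}(i) they cross neither $b$
nor $y$. None of them ends at $b$, which is rightmost in its component. At
most one ends at $y$, because the longer edge at $y$ exceeds $w$. But all
degrees equal $2$, so the number of edges leaving $H$ is even, and hence
zero. By \eqref{eq:stable}, no point of $H$ reaches $b$ or $y$. Similarly $b$
does not reach $y$, so $|H|>w$, and the claim follows.

By Lemma~\ref{le:hole}, $S(H)$ is a cluster, of size $n$ say. Its least
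element $m$ is positive, and $J_0,\ldots,J_{m-1}\subset[a,b]$, so $m\leq n$
by \eqref{eq:round}. The probability that, for some $n$, a cluster of size
$n$ starts in $\{1,\ldots,n\}$ is at most $\sum_nnc_n\leq\frac1{10}$. The
case of an end to the left of $a$ is symmetric, and therefore
\[
\PP(\text{all components are finite})\leq\varepsilon+\tfrac2{10}\leq\tfrac14 .
\]
This event is translation-invariant, so by ergodicity of $\poi$ it has
probability $0$.
\end{proof}

\section{Open problems}\label{se:open}

\subsubsection*{The stable multi-matching}

We have not verified the hypothesis of Theorem~\ref{th:main}, so percolation
for $\mu(\{2\})=1$ is still conditional on it. The simulation reported in
\cite{DHP} found $[0,13000]$ to be good in $991$ of $1000$ runs. If the true
probability were at most $0.95$, a count this high would have probability
less than $10^{-12}$. Can the bound $0.95$ be established rigorously for some
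$L$?

\subsubsection*{The random direction stable multi-matching}

Lemma~\ref{le:nearest} holds for every $\mu$, whereas the pattern in
Lemma~\ref{le:closed} is special to degree $2$. Is each point enclosed in a
bounded interval that no edge leaves whenever $\mu$ has bounded support? A
positive answer would settle, for such $\mu$, the question in \cite{DHP} of
whether this scheme can percolate.

\end{document}
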